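\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Optimal information rates of quantum secret sharing on hypercycle access structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal information rate of perfect quantum secret sharing is determined for every quantum access structure with three hyperedges, for classical as well as quantum secrets. Earlier work (arXiv:2510.27466) divided these structures into 12 types and, using single particles, shared a classical secret at rate $2/3$ on the non-ideal types. We first prove entropy bounds that hold for arbitrary quantum schemes. We then construct entangled schemes that attain them. On the non-ideal types, the optimal rate for a classical secret is $1$ if two hyperedges have exactly one common participant, and $4/3$ otherwise. For a quantum secret it is $2/3$, except on one family where it is $3/5$. On the classically ideal types the optimal rates take infinitely many values, which we give in closed form. Finally, we obtain the exact rates for two classes with any number of hyperedges: sunflowers, and all quantum access structures in which no participant belongs to more than two hyperedges.
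\end{abstract}
\end{frontmatter}

\section{Introduction}

In quantum secret sharing (QSS), a dealer encodes a secret into quantum systems, called shares, and gives one to each participant. The secret may be classical \cite{HBB} or quantum \cite{CGL}. A scheme is perfect if the authorized sets can recover the secret and all other sets learn nothing. A quantum secret can be shared perfectly exactly when any two authorized sets intersect \cite{Got,Smith}, and such access structures are called quantum access structures. The information rate of a scheme is the size of the secret divided by the size of the largest share.

The minimal authorized sets form the hyperedges of a hypergraph. Quantum access structures with three hyperedges, called hypercycles, fall into 12 types $\varGamma_1,\dots,\varGamma_{12}$ \cite{Src}. Their optimal rates with \emph{classical} shares are $1$ or $2/3$; see \cite{MP,Li24,Src}. The schemes of \cite{Li24,Src} transmit optimal classical shares in single particles, and so they inherit these rates. Hybrid schemes for a quantum secret on $\varGamma_1,\dots,\varGamma_4$ are given in \cite{Li26}.

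The classical rate does not determine the quantum rates. For example, let
\[
\varGamma^{(1)}=\{1235,1367,1247\},\qquad \varGamma^{(2)}=\{123456,17,67\}.
\]
Both structures have classical rate $2/3$. We shall see that with quantum shares, $\varGamma^{(1)}$ has optimal rate $4/3$ for a classical secret and $2/3$ for a quantum secret. For $\varGamma^{(2)}$ these rates are $1$ and $3/5$.

Several related results are known. Gottesman \cite{Got} proved that the rate is at most $1$ for a quantum secret and at most $2$ for a classical one. He also showed that superdense coding attains $2$ on some threshold structures, and Matsumoto \cite{Mat} developed this idea for stabilizer codes. Schemes of rate $1$ arise from suitable matroids \cite{SR}. Sarvepalli \cite{Sar} bounded the rate of particular structures by entropy arguments. Sun \cite{Sun} found the optimal share sizes with at most two classical and two quantum shares, and codes for star-like structures are constructed in \cite{Helper}. To our knowledge, the optimal quantum rates of the 12 types have not been determined before. This paper determines them for all numbers of participants (Theorem~\ref{main} and Table~\ref{tab:main}), together with the rates of two families with arbitrarily many hyperedges.

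Section 2 collects definitions and known facts. Section 3 describes the access structures and bounds their rates. Section 4 constructs the schemes, and Section 5 derives the optimal rates. Section 6 concludes, and the Appendix lists examples with seven participants.

\section{Related works}

We write $[k]=\{1,\dots,k\}$. Inside entropies, juxtaposition denotes union.

\subsection{Hypergraph access structures}

Let $\varGamma$ be a quantum access structure on $P$ with hyperedges $E_1,\dots,E_k$, where $k\ge2$. Thus the hyperedges intersect pairwise, none contains another, and a set is authorized if it contains a hyperedge. We assume that $P=\bigcup_jE_j$.

A \emph{transversal} is a set that meets every hyperedge. A set $U$ is unauthorized if and only if $P\setminus U$ is a transversal. We call $\varGamma$ \emph{thin} if $|E_i\cap E_j|=1$ for some $i\ne j$.

We use the following \emph{regions} of $P$. The region $Z$ consists of the participants in all hyperedges, and $B_j$ of those in $E_j$ only. For $k\ge3$, the region $A_{ij}$ consists of the participants in $E_i$ and $E_j$ only. Put $z=|Z|$ and $b_j=|B_j|$.

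\subsection{Perfect quantum secret sharing schemes}

Participant $p$ holds a system with finite-dimensional Hilbert space $\mathcal H_p$.

\begin{definition}
A perfect scheme for a \emph{classical secret} with $d\ge2$ values is a family of $d$ states on $\bigotimes_p\mathcal H_p$. Their reductions to an authorized set have pairwise orthogonal supports, and their reductions to an unauthorized set coincide.

A perfect scheme for a \emph{quantum secret} of dimension $d\ge2$ is a channel from $\mathbb C^d$ to $\bigotimes_p\mathcal H_p$. Its reduction to an authorized set can be inverted by a channel, and its reduction to an unauthorized set is constant.
\end{definition}

\begin{definition}
The rate of a scheme is $\log d/\max_p\log\dim\mathcal H_p$. The supremum of the rates is denoted by $\rho^*_{CQ}(\varGamma)$ for a classical secret and by $\rho^*_{QQ}(\varGamma)$ for a quantum secret. The optimal rate with classical shares is $\rho_C^*(\varGamma)$.
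\end{definition}

For a classical secret, this is the idealized information rate of \cite[Definition 5.1]{Src}.

\subsection{Entropy inequalities}

Let $R$ be a copy of a uniform classical secret, or a system maximally entangled with a quantum secret. We measure all entropies in units of $\frac12\log d$ in the first case and of $\log d$ in the second. In both cases (see \cite{Imai} for the second),
\begin{equation}\label{eq:R}
I(R:X)=\begin{cases}2,&X\text{ authorized},\\0,&X\text{ unauthorized}.\end{cases}
\end{equation}
If some share has entropy $S(p)\ge m$, the rate is therefore at most $2/m$ for a classical secret and at most $1/m$ for a quantum secret.

We use three standard inequalities for disjoint systems \cite{NC}:
\begin{itemize}
\item strong subadditivity, $S(X|YY')\le S(X|Y)$;
\item weak monotonicity, $S(X|Y)+S(X|Y')\ge0$;
\item the bound $|S(X|Y)|\le S(X)$, which gives $I(X:Y)\le2S(X)$.
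\end{itemize}

\begin{lemma}\label{basic}
Let $U,X,Y$ be disjoint, with $U$ unauthorized and $U\cup X$ authorized.

(a) $S(X|U)\ge2-S(X)$ and $S(X|UR)\le S(X)-2$. In particular, $S(p)\ge1$ for every $p\in P$.

(b) If $U\cup Y$ is also authorized, then $I(X:Y|U)\ge2$.
\end{lemma}
\begin{proof}
By (\ref{eq:R}), $S(X|U)-S(X|UR)=2$. Both terms lie in $[-S(X),S(X)]$, which gives the two inequalities in (a). Taking $X=\{p\}$ and $U=E_j\setminus\{p\}$ with $p\in E_j$ gives $S(p)\ge1$. For (b),
\[
I(X:Y|U)+I(R:Y|UX)=I(XR:Y|U)\ge I(R:Y|U)=2,
\]
and $I(R:Y|UX)=0$.
\end{proof}

\section{Hypercycle access structures and bounds on their rates}

\subsection{Types of access structures}

\begin{definition}\label{fam}
We consider four families of quantum access structures and attach a number $\mu(\varGamma)$ to each member.

\smallskip
\textbf{(F1)} \emph{Sunflowers}: $k\ge2$ and $E_j=Z\cup B_j$ for all $j$. Let $k_1$ be the number of indices with $b_j=1$, and let $r=\min\{k_1,k-1\}$. Put $\mu=1+r/(z+r)$.

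\smallskip
\textbf{(F2)} $k=3$, $A_{13}=A_{23}=\emptyset$, and $A=A_{12}$ has $a\ge1$ members. Put $\mu=1+\tau$, where $\tau$ is the largest of $0$ and those of the following numbers that apply:
\[
\begin{array}{ll}
1/(z+1),&\text{if }a=1\text{ or }b_3=1;\\
1/(z+a+1),&\text{if }\min\{b_1,b_2\}=1;\\
2/(z+a+2),&\text{if }\min\{b_1,b_2\}=1\text{ and }b_3=1.
\end{array}
\]

\textbf{(F3)} $k=3$, $A_{12}=\emptyset$, and $A_{13},A_{23}$ are nonempty. Put $\mu=3/2$.

\smallskip
\textbf{(F4)} $k\ge3$, every participant lies in one, two or all of the hyperedges, and every $A_{ij}$ is nonempty. Call $\varGamma$ \emph{exceptional} if $k=3$, $Z=\emptyset$, every $A_{ij}$ has one member, and exactly one $B_j$ is nonempty. Put
\[
\mu=\begin{cases}1,&\text{if }k\le4\text{ and every }B_j\text{ is empty},\\
5/3,&\text{if }\varGamma\text{ is exceptional},\\
3/2,&\text{otherwise.}\end{cases}
\]
\end{definition}

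After renumbering the hyperedges, every quantum access structure with $k=3$ belongs to one of these families, according as $0,1,2$ or $3$ of the regions $A_{ij}$ are nonempty. Since the hyperedges intersect and are incomparable, $Z,B_1,B_2,B_3$ are nonempty in (F2), and $Z,B_1,B_2$ are nonempty in (F3).

The correspondence with the types of \cite{Src} is as follows. For $k=3$, (F1) is $\varGamma_1$, (F2) is $\varGamma_2$, and (F3) consists of $\varGamma_3$ and $\varGamma_{12}$. The members of (F4) with $0,1,2,3$ nonempty regions $B_j$ are $\varGamma_5,\varGamma_7,\varGamma_8,\varGamma_9$ if $Z=\emptyset$, and $\varGamma_6,\varGamma_{10},\varGamma_{11},\varGamma_4$ otherwise.

Family (F4) also contains every quantum access structure with $k\ge3$ in which no participant lies in more than two hyperedges. Indeed, $A_{ij}=E_i\cap E_j\ne\emptyset$ in such a structure.

\subsection{Upper bounds on the information rate}

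The lemmas of this subsection hold for both kinds of secret unless stated otherwise. The first is the chain argument of \cite{Cap,Csi}, which was adapted to quantum secrets in \cite{Sar}.

\begin{lemma}\label{three}
Let $p\in(E_2\cap E_3)\setminus E_1$, $p'\in(E_1\cap E_3)\setminus E_2$ and $Y=\{p,p'\}$. If $(E_2\cup E_3)\setminus\{p\}$ and $(E_1\cup E_2\cup E_3)\setminus Y$ are unauthorized, then $S(p)+S(p')\ge3$.
\end{lemma}
\begin{proof}
Put $C_1=E_3\setminus Y$, $C_2=(E_2\cup E_3)\setminus Y$ and $C_3=(E_1\cup E_2\cup E_3)\setminus Y$. The sets $C_1p$ and $C_2p'$ are unauthorized, whereas $C_1Y$, $C_2p\supseteq E_2$ and $C_3p'\supseteq E_1$ are authorized. By Lemma~\ref{basic}(b),
\begin{align*}
I(Y:C_2\setminus C_1\,|\,C_1)&\ge I(p':C_2\setminus C_1\,|\,C_1p)\ge2,\\
I(Y:C_3\setminus C_2\,|\,C_2)&\ge I(p:C_3\setminus C_2\,|\,C_2p')\ge2.
\end{align*}
Also $I(Y:R|C_3)=2$. The chain rule gives
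\begin{equation}\label{eq:six}
I(Y:C_3R)\ge6.
\end{equation}
Hence $S(p)+S(p')\ge S(Y)\ge3$.
\end{proof}

The next three lemmas rely on weak monotonicity or on purification.

\begin{lemma}\label{thin}
For a classical secret, $S(E_i\cap E_j)\ge2$ whenever $i\ne j$.
\end{lemma}
\begin{proof}
Let $X=E_i\cap E_j$. The sets $U=E_i\setminus X$ and $U'=E_j\setminus X$ are disjoint and unauthorized. Apply weak monotonicity for each value of the secret and average. With Lemma~\ref{basic}(a), this gives
\[
0\le S(X|UR)+S(X|U'R)\le2S(X)-4.\qedhere
\]
\end{proof}

\begin{lemma}\label{five}
Suppose that the hyperedges are $\{p_1,p_2\}$, $\{p_1,p_3\}$ and $\{p_2,p_3\}\cup B$, where $B\neq\emptyset$. For a quantum secret, $S(p_1)+S(p_2)+S(p_3)\ge5$.
\end{lemma}
\begin{proof}
Let $W$ purify the state on $RP$. Then $I(R:XW)=2-I(R:P\setminus X)$ for $X\subseteq P$. So (\ref{eq:R}) and Lemma~\ref{basic} extend to sets containing $W$, if $XW$ is called authorized exactly when $P\setminus X$ is unauthorized. In particular, $p_1BW$ is authorized and $BW$ is not. With $Y=\{p_1,p_2,p_3\}$ we obtain
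\begin{align*}
I(Y:B)&\ge I(p_1:B\,|\,p_2p_3)\ge2,\\
I(Y:W|B)&\ge I(p_2p_3:W\,|\,p_1B)\ge2,\\
I(Y:R|BW)&=2.
\end{align*}
Thus $2S(Y)\ge I(Y:BWR)\ge6$. Finally, by subadditivity and Lemma~\ref{basic}(b),
\[
S(p_1)+S(p_2)+S(p_3)-S(Y)\ge I(p_2:p_3|p_1)\ge2.\qedhere
\]
\end{proof}

Write $t_p=S(p)-1$.

\begin{lemma}\label{order}
Let $C,X,J$ be disjoint sets of participants such that $C\cup X$ is authorized. Assume the following.

(i) Every $p\in J$ lies in a hyperedge contained in $C\cup X\cup\{p\}$.

(ii) The set $X\cup J$ has an ordering with this property. For $p\in X\cup J$, let $D_p$ consist of $C$ and the predecessors of $p$. Then there is a hyperedge $E\ni p$ such that $E\cap D_p=\emptyset$ or $(E\cup D_p)\setminus\{p\}$ is unauthorized.

Then $\sum_{p\in X\cup J}t_p\ge|J|$.
\end{lemma}
\begin{proof}
We expand $S(XJ|C)$ in two orders. Let $p\in J$, and take the hyperedge $E$ given by (i). Since $C\cup X$ is authorized,
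\[
S(p|CX)=S(p|CXR)\le S(p\,|\,(E\setminus p)R)\le S(p)-2=t_p-1.
\]
Hence
\[
S(XJ|C)\le S(X|C)+\sum_{p\in J}S(p|CX)\le|X|-|J|+\sum_{p\in X\cup J}t_p .
\]
Now let $p\in X\cup J$, and take $E$ as in (ii). If $E\cap D_p=\emptyset$, weak monotonicity and Lemma~\ref{basic}(a) give
\[
S(p|D_p)\ge-S(p\,|\,(E\setminus p)R)\ge1-t_p.
\]
Otherwise $U=(E\cup D_p)\setminus\{p\}$ is unauthorized, and $S(p|D_p)\ge S(p|U)\ge1-t_p$. Summing along the ordering gives
\[
S(XJ|C)\ge|X|+|J|-\sum_{p\in X\cup J}t_p.
\]
Comparing the two bounds proves the lemma.
\end{proof}

\begin{theorem}\label{lower}
Let $\varGamma$ belong to one of (F1)--(F4). Every perfect scheme has a share with $S(p)\ge\mu(\varGamma)$. If the secret is classical and $\varGamma$ is thin, some share has $S(p)\ge2$.
\end{theorem}
\begin{proof}
The second assertion follows from Lemma~\ref{thin}. For the first, note that members of $Z$ satisfy condition (ii) of Lemma~\ref{order} in any position, because a set that omits a member of $Z$ is unauthorized.

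\textbf{(F1)} Let $J$ be the union of $r$ of the singleton regions $B_j$. As $r<k$, we can take for $C$ a region $B_i$ disjoint from $J$. Let $X=Z$, and list $J$ before $Z$. The hyperedge containing $p\in J$ is disjoint from $D_p$. So Lemma~\ref{order} gives $(z+r)\max_pt_p\ge r$.

\textbf{(F2)} By symmetry, assume $b_1\le b_2$. Apply Lemma~\ref{order} with the following data.
\begin{center}
\begin{tabular}{lllll}
\toprule
Hypothesis&$J$&$X$&$C$&Ordering\\
\midrule
$b_3=1$&$B_3$&$Z$&$A\cup B_2$&$B_3,Z$\\
$a=1$&$A$&$Z$&$B_2\cup B_3$&$A,Z$\\
$b_1=1$&$B_1$&$Z\cup A$&$B_2$&$B_1,A,Z$\\
$b_1=b_3=1$&$B_1\cup B_3$&$Z\cup A$&$B_2$&$B_1,A,B_3,Z$\\
\bottomrule
\end{tabular}
\end{center}
Condition (i) is immediate. For $p\in J$, condition (ii) holds with $E\cap D_p=\emptyset$, where $E=E_3$ if $p\in B_3$ and $E=E_1$ otherwise. For $p\in A$ in the last two rows, $(E_1\cup D_p)\setminus\{p\}$ omits both $p$ and $B_3$, so it is unauthorized. Each row gives $\max_pt_p\ge|J|/(|X|+|J|)$, and these are the numbers that define $\tau$.

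\textbf{(F3) and (F4)} The case $\mu=1$ is Lemma~\ref{basic}(a). The exceptional case follows from Lemma~\ref{five} for a quantum secret. For a classical secret it follows from Lemma~\ref{thin}, since exceptional structures are thin.

In the remaining cases, number the hyperedges so that $B_1\ne\emptyset$ if $k=3$, and $B_4\ne\emptyset$ if $k=4$. Take $p\in A_{23}$ and $p'\in A_{13}$. We check the two hypotheses of Lemma~\ref{three}.

The set $(E_2\cup E_3)\setminus\{p\}$ contains neither $E_2$ nor $E_3$. It contains no other $E_j$ either: it omits $B_1$ if $k=3$, and it omits $A_{jl}$ with $l\notin\{2,3,j\}$ if $k\ge4$.

The set $(E_1\cup E_2\cup E_3)\setminus\{p,p'\}$ contains none of $E_1,E_2,E_3$. It contains no $E_j$ with $j\ge4$: it omits $B_4$ if $k=4$, and it omits $A_{jl}$ with $l\ge4$, $l\neq j$ if $k\ge5$.

Lemma~\ref{three} now gives a share of entropy at least $3/2$.
\end{proof}

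\section{The QSS schemes}

\subsection{System model}

Let $F$ be a finite field or $\mathbb Q$, and let $M=F^L$. To the hyperedge $E_j$ we attach a variable $x_j\in M$, and we put $\sigma=x_1+\dots+x_k$.

For linear forms $\ell,\ell'$, the symbols $\ell^2$ and $2\ell\ell'$ denote the symmetric bilinear forms $\ell(x)\ell(y)$ and $\ell(x)\ell'(y)+\ell'(x)\ell(y)$. Over $\mathbb Q$ one may simply calculate with quadratic forms. The span of a vector such as $\sigma$ or $x_i+x_j$ means the span of its $L$ coordinates.

\begin{definition}
Let $\varepsilon\in\{0,1\}$. An \emph{$\varepsilon$-representation} of $\varGamma$ of length $L$ assigns to each $p$ a space $V_p$ of linear forms on $M^k$ and a symmetric bilinear form $Q_p$ on $M^k$, subject to three conditions.

\textbf{(R1)} The forms in $V_p$ involve only those $x_j$ with $p\in E_j$, and $Q_p$ can be expressed in the forms of $V_p$.

\textbf{(R2)} For every transversal $H$, the space $\sum_{p\in H}V_p$ contains the coordinates of $\sigma$.

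\textbf{(R3)} $\sum_pQ_p=\varepsilon\,\Theta(\sigma)$, where $\Theta$ is a nondegenerate symmetric bilinear form on $M$.

The \emph{cost} of $p$ is $n_p=2\dim V_p-\operatorname{rank}Q_p$.
\end{definition}

Conditions (R1) and (R2) describe a classical linear scheme, and (R3) is a variant of the multiplication property of \cite{CDM}. The scheme below is of CSS type \cite{CS,St}, like those of \cite{Smith,Mat}. Degenerate local forms are completed as in entanglement-assisted codes \cite{BDH}.

\subsection{Scheme description}

\begin{theorem}\label{lift}
Suppose that $\varGamma$ has an $\varepsilon$-representation of length $L$. Then, for some prime power $q$, there is a perfect scheme with $\dim\mathcal H_p=q^{n_p}$ and the following secret. If $\varepsilon=0$, the secret is classical with $q^{2L}$ values. If $\varepsilon=1$, it is quantum of dimension $q^L$.
\end{theorem}
\begin{proof}
If $F=\mathbb Q$, reduce modulo a prime that divides none of the finitely many relevant denominators and nonzero minors. So assume $|F|=q$, and fix a nontrivial additive character $\chi$ of $F$.

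\textbf{Step 1. The share spaces.} Let $K_p$ be the common kernel of the forms in $V_p$. The form $Q_p$ descends to $M^k/K_p$, where its radical has dimension $e=\dim V_p-\operatorname{rank}Q_p$. Adjoin $e$ vectors that pair dually with a basis of this radical. We obtain a nondegenerate symmetric bilinear space $N_p$ of dimension $n_p$, and a linear map $f_p:M^k\to N_p$ with
\[
\ker f_p=K_p,\qquad\langle f_px,f_py\rangle=Q_p(x,y).
\]
Let $\mathcal H_p$ have the orthonormal basis $\{|w\rangle:w\in N_p\}$, and define
\[
\sX_p(x)|w\rangle=|w+f_px\rangle,\qquad \sZ_p(y)|w\rangle=\chi(\langle f_py,w\rangle)|w\rangle .
\]
The operator $\sX_p(x)\sZ_p(y)$ is the identity if $x,y\in K_p$, and it has trace zero otherwise. The operators $\sX(x)=\bigotimes_p\sX_p(x)$ and $\sZ(y)=\bigotimes_p\sZ_p(y)$ satisfy
\begin{equation}\label{eq:comm}
\sZ(y)\sX(x)=\chi\bigl(\varepsilon\,\Theta(\sigma(x),\sigma(y))\bigr)\sX(x)\sZ(y).
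\end{equation}
Two facts follow from (R1) and (R2), respectively.

(A) Let $m^{(j)}\in M^k$ have $m$ in position $j$ and zeros elsewhere. Then $\sX(m^{(j)})$ and $\sZ(m^{(j)})$ act only on $E_j$.

(B) If $U$ is unauthorized, the partial trace of $\sX(x)\sZ(y)$ over $P\setminus U$ vanishes unless $\sigma(x)=\sigma(y)=0$.

\textbf{Step 2. A classical secret.} Let $\varepsilon=0$, so that all the operators $\sX(x),\sZ(y)$ commute. Encode $(s_1,s_2)\in M^2$ in the state proportional to
\[
\sum_{x,y\in M^k}\chi\bigl(-s_1\cdot\sigma(x)-s_2\cdot\sigma(y)\bigr)\,\sX(x)\sZ(y).
\]
This sum is a positive multiple of the projector onto a joint eigenspace. By (B) with $U=\emptyset$, its trace is positive and independent of the secret. By (B) again, its reduction to any unauthorized set is independent of the secret.

By (A), the members of $E_j$ can measure $\sX(m^{(j)})$ and $\sZ(m^{(j)})$ for all $m$. The outcomes are $\chi(s_1\cdot m)$ and $\chi(s_2\cdot m)$, and they determine $(s_1,s_2)$.

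\textbf{Step 3. A quantum secret.} Let $\varepsilon=1$. Add a system $R$ with $f_R=\sigma$ and $N_R=M$, equipped with the form $-\Theta$. By (\ref{eq:comm}), the operators $\sX_R(x)\otimes\sX(x)$ and $\sZ_R(y)\otimes\sZ(y)$ all commute. Let $\omega$ be the state proportional to
\[
\sum_{x,y\in M^k}\sX_R(x)\sZ_R(y)\otimes\sX(x)\sZ(y).
\]
By (B), $\omega_{RU}=q^{-L}I_R\otimes\omega_U$ for every unauthorized $U$, including $U=\emptyset$. Hence $\omega$ is the Choi state of a channel on a system of dimension $q^L$, and this channel is constant on unauthorized sets.

By (A) and (\ref{eq:comm}), the operators $\sX(m^{(j)})$ and $\sZ(m^{(j)})$ act on $E_j$ and satisfy the Weyl relations of the nondegenerate space $(M,\Theta)$. So $\mathcal H_{E_j}\cong\mathbb C^{q^L}\otimes\mathcal H'$, with these operators acting as the standard shifts and phases on the first factor. The state of $R$ and this factor is supported on the common fixed space of the shifts and phases applied to both systems. That space is spanned by $\sum_{w\in M}|w\rangle|w\rangle$. Therefore $E_j$ recovers the secret by discarding $\mathcal H'$.
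\end{proof}

It remains to find representations of small cost. We use two conventions.

First, let $Q$ be a form of rank $\dim V$ expressed in the forms of $V$. A region \emph{carries} $cQ$ on $V$ if each member receives $V$ and a nonzero multiple of $Q$, with multipliers summing to $c$. Each member then has cost $\dim V$. When $|F|\ge3$ this is possible unless the region has one member and $c=0$. In that case the member receives the zero form and has cost $2\dim V$. If $Q$ is degenerate and $c\neq0$, we use the same procedure, and each member has cost $2\dim V-\operatorname{rank}Q$. Unless stated otherwise, $B_j$ uses the space $\Span(x_j)$.

Second, lengths and costs add under direct sums of representations. So we may mix representations with rational weights, as in Stinson's decomposition method \cite{Sti}.

\subsection{Schemes for the four families}

All representations are over $\mathbb Q$ unless another field is named.

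\begin{lemma}\label{two}
If every participant outside $Z$ lies in at most two hyperedges, then $\varGamma$ has a $0$-representation of length $1$ with all costs at most $2$.
\end{lemma}
\begin{proof}
Give each member of $Z$ the space $\Span(\sigma)$ and the zero form. For $p\notin Z$, let
\[
V_p=\Span(x_j:p\in E_j),\qquad Q_p=\sum_{j:\,p\in E_j}c_{pj}x_j^2,
\]
where $\sum_{p\in E_j\setminus Z}c_{pj}=0$ for every $j$. Conditions (R1)--(R3) clearly hold. If $|E_j\setminus Z|\ge2$, choose all $c_{pj}$ nonzero. If $E_j\setminus Z=\{p\}$, then $p$ lies in no other hyperedge, because the hyperedges are incomparable; thus $n_p=2$. Every other $p\notin Z$ has cost $\dim V_p\le2$.
\end{proof}

\begin{theorem}\label{upper}
Let $\varGamma$ belong to one of (F1)--(F4). Let $\varepsilon=1$, or let $\varepsilon=0$ and $\varGamma$ be not thin. Then $\varGamma$ has an $\varepsilon$-representation with $n_p\le\mu(\varGamma)L$ for all $p$.
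\end{theorem}

\begin{proof}
In (F1)--(F3), $Z$ is the intersection of two hyperedges. So $\varepsilon=0$ implies $z\ge2$ in these families.

For (F1) and (F2) we mix blocks of length $1$. Let $\Phi=\sum_i\ell_i^2$ be a possibly empty sum. We say that $Z$ \emph{absorbs} $\Phi$ if a chosen member receives $\Span(\sigma,\ell_1,\ell_2,\dots)$ and the form $c\sigma^2+\Phi$, while the other members carry $(\varepsilon-c)\sigma^2$ on $\Span(\sigma)$. Here $c=1$ if $z=1$, and $c=2$ otherwise. The forms of $Z$ then sum to $\varepsilon\sigma^2+\Phi$. By positivity, the chosen member has cost $\dim\Span(\sigma,\ell_1,\ell_2,\dots)$. The others have cost $1$.

\medskip
\textbf{Case (F1).} In the first block, $Z$ absorbs $0$ and each $B_j$ carries $0\cdot x_j^2$. The singleton regions $B_j$ have cost $2$, and everyone else has cost $1$.

In the second block, $Z$ absorbs $\sum_{j:\,b_j=1}x_j^2$. Each singleton $B_j$ carries $-x_j^2$, and every other $B_j$ carries $0\cdot x_j^2$. The chosen member of $Z$ has cost $1+r$, and everyone else has cost $1$.

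Both blocks satisfy (R2), since a transversal meets $Z$ or meets every $B_j$. Take $r$ copies of the first block, and one copy of the second for each choice of the member of $Z$. Then $L=z+r$, and all costs are at most $z+2r$.

\medskip
\textbf{Case (F2).} Put $y=x_1+x_2$. We use the six blocks below.
\begin{center}
\small
\begin{tabular}{cccccc}
\toprule
Block&$Z$ absorbs&$A$&$B_j$ $(j=1,2)$&$B_3$&Excess\\
\midrule
O&$0$&$0$&$0$&$0$&$(0,*,*,*)$\\
I&$0$&$x_1^2+x_2^2$&$-x_j^2$&$0$&$(0,1,0,*)$\\
II&$x_3^2+y^2$&$-y^2$&$0$&$-x_3^2$&$(1,0,*,0)$\\
III&$(x_1-x_2)^2$&$y^2$&$-2x_j^2$&$0$&$(1,0,0,*)$\\
IV&$x_3^2$&$x_1^2+x_2^2$&$-x_j^2$&$-x_3^2$&$(1,1,0,0)$\\
V&$(x_1-x_2)^2+x_3^2$&$y^2$&$-2x_j^2$&$-x_3^2$&$(2,0,0,0)$\\
\bottomrule
\end{tabular}
\end{center}
In blocks O, II, III and V, the region $A$ carries the listed multiple of $y^2$ on $\Span(y)$. In blocks I and IV, a chosen member of $A$ receives $\Span(x_1,x_2)$ and the form $x_1^2+x_2^2+c'y^2$, and the other members carry $-c'y^2$. Here $c'=0$ if $a=1$, and $c'=1$ otherwise.

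The last column lists the sum of $n_p-1$ over $Z$, $A$, $B_j$ and $B_3$. The symbol $*$ means $1$ for a singleton region and $0$ otherwise.

The forms in each row sum to zero, which gives (R3). A transversal meets $Z$, or both $A$ and $B_3$, or all of $B_1,B_2,B_3$, which gives (R2). By averaging over the chosen members, we spread the excess evenly within $Z$ and within $A$. So it suffices to find a mixture whose excess is at most $(z\tau,a\tau,\tau,\tau)$.

If $\tau=0$, use block O. Otherwise there are four possibilities.
\begin{itemize}
\item If $b_1,b_2\ge2$, then $\tau=1/(z+1)$. Give II and O the weights $z\tau$ and $\tau$.
\item If $\min\{b_1,b_2\}=1$, $b_3\ge2$ and $a=1$, then $\tau=1/(z+1)$. Give III and O the weights $z\tau$ and $\tau$.
\item If $\min\{b_1,b_2\}=1$, $b_3\ge2$ and $a\ge2$, then $\tau=1/(z+a+1)$. Give III, I and O the weights $z\tau$, $a\tau$ and $\tau$.
\item If $\min\{b_1,b_2\}=b_3=1$, then $\tau=\max\{1/(z+1),2/(z+a+2)\}\le1/2$. Put $\eta=\min\{(a-1)\tau,1-2\tau\}$. Give I, II, IV and V the weights $\tau$, $\tau$, $\eta$ and $1-2\tau-\eta$.
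\end{itemize}
In the first three cases the required bounds can be read from the table. In the last case each $B_j$ has excess at most $\tau$, and $A$ has excess $\tau+\eta\le a\tau$. The excess of $Z$ is
\[
2-3\tau-\eta=\max\{2-(a+2)\tau,\,1-\tau\}\le z\tau .
\]

\medskip
From now on, whenever $L=2$, we write $x_j=(u_j,v_j)$ and $\sigma=(\sigma_u,\sigma_v)$. We also put $\theta(u,v)=u^2+v^2$.

\medskip
\textbf{Case (F3).} Let $L=2$. Put $\delta=1$ if $B_3\ne\emptyset$, and $\delta=0$ otherwise. Let
\[
g=u_1+v_1+u_3,\qquad h=u_2+v_2+v_3,
\]
so that $g+h=\sigma_u+\sigma_v$. For $\varepsilon=1$, the regions carry the following forms.
\begin{center}
\small
\begin{tabular}{cllc}
\toprule
Region&Basis of $V_p$&Form&Cost\\
\midrule
$Z$&$\sigma_u,\sigma_v,g$&$\theta(\sigma)-g^2+h^2$&3\\
$A_{13}$&$u_1,u_3,v_1+v_3$&$(u_1+u_3)^2+2u_3(v_1+v_3)-\delta u_3^2$&3\\
$A_{23}$&$v_2,v_3,u_2+u_3$&$-(v_2+v_3)^2-2v_3(u_2+u_3)$&3\\
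$B_1$&$u_1,v_1$&$v_1^2+2u_1v_1$&2\\
$B_2$&$u_2,v_2$&$-u_2^2-2u_2v_2$&2\\
$B_3$&$u_3,v_3$&$\delta u_3^2$&3\\
\bottomrule
\end{tabular}
\end{center}
The forms of $A_{13},B_1,B_3$ sum to $g^2+2u_3v_3$, and those of $A_{23},B_2$ sum to $-h^2-2u_3v_3$. Hence the total is $\theta(\sigma)$.

The forms of $A_{13}$ and $A_{23}$ have rank $3$, since each is an orthogonal sum of a nondegenerate line and a hyperbolic plane. With $\nu=(g-h)/2$, the form of $Z$ equals $(\sigma_u-\nu)^2+(\sigma_v-\nu)^2-2\nu^2$, which also has rank $3$.

A transversal meets $Z$, or it meets all the regions in one of the lists $(A_{13},A_{23})$, $(A_{13},B_2)$, $(A_{23},B_1)$, $(B_1,B_2,B_3)$. In each case the listed bases span $\sigma_u$ and $\sigma_v$, so (R2) holds.

For $\varepsilon=0$, give one member of $Z$ the form $-\theta(\sigma)$ on $\Span(\sigma)$, and let the other members carry the form in the table.

\medskip
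\textbf{Case (F4) with $\mu=1$.} Let $L=1$. If $k=3$, put
\[
g_{23}=2x_2+x_3,\qquad g_{13}=2x_1+x_3,\qquad g_{12}=x_1-x_2 .
\]
Any two of these forms span a space containing $\sigma$, and $\frac12g_{23}^2+\frac12g_{13}^2-g_{12}^2=\sigma^2$.

If $k=4$, take $F=\mathbb F_4$ and $g_{ij}=x_i+x_j$. Then $\sum_{i<j}g_{ij}^2=\sigma^2$. A family of pairs covering $[4]$ contains two disjoint pairs or three pairs with a common element. In either case the corresponding forms $g_{ij}$ sum to $\sigma$.

For both values of $k$, let $A_{ij}$ carry on $\Span(g_{ij})$ its term in the identity for $\sigma^2$. If $Z\ne\emptyset$, let it carry $c\sigma^2$, where $c=-1$ for $\varepsilon=0$ and $c\notin\{0,-1\}$ for $\varepsilon=1$. If $Z=\emptyset$ and $\varepsilon=0$, then every $|A_{ij}|\ge2$, and we let $A_{ij}$ carry $0\cdot g_{ij}^2$ instead. All costs are $1$. (When $Z=\emptyset$ and the $A_{ij}$ are singletons, the quantum schemes are essentially known ones: the $((2,3))$ scheme \cite{CGL}, and the Steane code with one share discarded \cite{St,SR}.)

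\medskip
\textbf{Case (F4), exceptional.} Here $\varepsilon=1$, and we may assume $B_1\ne\emptyset$. Take the direct sum of the three blocks below, each of length $1$. A region $A_{ij}$ uses $\Span(x_i+x_j)$ in the block where its form is $(x_i+x_j)^2$, and it uses $\Span(x_i,x_j)$ in the other two.
\begin{center}
\begin{tabular}{cccc}
\toprule
$A_{23}$&$A_{13}$&$A_{12}$&$B_1$\\
\midrule
$(x_2+x_3)^2$&$2x_1x_3$&$2x_1x_2$&$x_1^2$\\
$2x_2x_3$&$(x_1+x_3)^2$&$2x_1x_2+x_2^2$&$0$\\
$2x_2x_3$&$2x_1x_3+x_3^2$&$(x_1+x_2)^2$&$0$\\
\bottomrule
\end{tabular}
\end{center}
Each row sums to $\sigma^2$. A transversal meets two of the regions $A_{ij}$, or it meets both $A_{23}$ and $B_1$. In each case it spans $\sigma$. We have $L=3$, and every cost is at most $1+2+2=5$.

\medskip
\textbf{Case (F4) with $\mu=3/2$.} Let $L=2$ and $D=Z\cup\bigcup_{i<j}A_{ij}$. For each $p\in D$ we shall choose an index $j(p)$ with $p\in E_{j(p)}$, a nonzero linear form $w_p$ on $M$, and nonzero rationals $\gamma_p,\alpha_p$. Put $\ell_p=x_i+x_j$ for $p\in A_{ij}$, and $\ell_p=\sigma$ for $p\in Z$. Define
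\begin{equation}\label{eq:Qp}
V_p=\Span\bigl(\ell_p,\,w_p(x_{j(p)})\bigr),\qquad Q_p=\gamma_p\,\theta(\ell_p)+\alpha_p\,w_p(x_{j(p)})^2 .
\end{equation}
Then $\dim V_p=\operatorname{rank}Q_p=3$, so $n_p=3$.

\emph{Condition (R2).} We claim that (R2) holds whenever $w_p$ and $w_{p'}$ are independent for $p,p'$ in different regions $A_{ij}$. Let $H$ be a transversal; we may assume that it misses $Z$. Form the graph on $[k]$ in which $ij$ is an edge when $H$ meets $A_{ij}$. It suffices to show that $H$ spans $\sum_{j\in K}x_j$ for every component $K$ of this graph.

If $K=\{j\}$, then $H$ meets $B_j$. If $K=\{i,j\}$, then $H$ spans $x_i+x_j$. If $|K|\ge3$, two edges of $K$ meet at some vertex $i$. For $p\in A_{ij}$, the space $V_p$ contains both $w_p(x_i)$ and $w_p(x_j)$. So the two edges supply two independent forms in $x_i$. Hence $H$ spans $x_i$, and by connectivity it spans every $x_j$ with $j\in K$. This proves the claim.

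\emph{Parameters when $\varepsilon=1$ or $Z\ne\emptyset$.} We choose the indices $j(p)$ so that every $j$ with $B_j=\emptyset$ is chosen at least twice. The following assignments achieve this, and the remaining ones are arbitrary.
\begin{itemize}
\item If $k\ge5$, assign to $j$ one member of $A_{j,j+1}$ and one of $A_{j,j+2}$, with indices modulo $k$. These $2k$ regions are distinct.
\item If $k=4$, say $B_4\ne\emptyset$. Assign to each $j\le3$ one member of $A_{j4}$, and assign members of $A_{12},A_{23},A_{13}$ to $1,2,3$, respectively.
\item If $k=3$ and $B_1,B_2\ne\emptyset$, assign to $3$ one member of $A_{13}$ and one of $A_{23}$.
\item If $k=3$ and only $B_1$ is nonempty, then $|D|\ge4$, because $\varGamma$ is not exceptional. Assign a member of $A_{12}$ to $2$ and a member of $A_{13}$ to $3$. Take a member of $A_{23}$ and a fourth member of $D$. The latter lies in $E_2$ or $E_3$. Assign it to such an index, and assign the member of $A_{23}$ to the other one.
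\end{itemize}

Next we choose pairwise independent forms $w_p$, and coefficients $\alpha_p$, such that
\begin{equation}\label{eq:frame}
\sum_{p:\,j(p)=j}\alpha_pw_p^2=-(k-2)\,\theta\qquad\text{whenever }B_j=\emptyset .
\end{equation}
This can be done one index at a time, because $\theta$ is a positive combination of the squares of any prescribed number $m\ge2$ of pairwise independent rational forms that avoid finitely many given directions. To see this, choose $m-2$ of the forms and subtract small positive multiples of their squares from $\theta$. The remainder is positive definite. Completing the square writes it as $cw^2+c'w'^2$ with $c,c'>0$ and with any desired direction $w$. The directions of $w$ and $w'$ determine each other, so all but finitely many choices of $w$ are admissible.

If $B_j\ne\emptyset$, put $\alpha_p=1$ for all $p$ with $j(p)=j$, and let $B_j$ carry the negative definite form
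\[
-(k-2)\,\theta(x_j)-\sum_{p:\,j(p)=j}w_p(x_j)^2 .
\]
Its members have cost $2$. Choose the $\gamma_p$ to sum to $1$ on each $A_{ij}$, and to $2\varepsilon-1$ on $Z$ if $Z\neq\emptyset$. Now use (\ref{eq:frame}) and the identity
\[
\sum_{i<j}\theta(x_i+x_j)-(k-2)\sum_j\theta(x_j)=\theta(\sigma).
\]
They show that $\sum_pQ_p$ equals $\theta(\sigma)$ if $Z=\emptyset$, and $2\varepsilon\,\theta(\sigma)$ otherwise. So (R3) holds.

\emph{Parameters when $\varepsilon=0$ and $Z=\emptyset$.} Now every $|A_{ij}|\ge2$. Give all members of a region $A_{ij}$ the same index $j(p)$ and the same form $w_p=w_{ij}$, with the forms $w_{ij}$ pairwise independent. For $A_{j,j+1}$ (indices modulo $k$), use the index $j$.

Let the $\gamma_p$ sum to $0$ on each region. Let the $\alpha_p$ also sum to $0$ on each region, except that they sum to $1$ on $A_{j,j+1}$ when $B_j\ne\emptyset$. In that case $B_j$ carries $-w_{j,j+1}(x_j)^2$, at cost $4-1=3$. Then $\sum_pQ_p=0$, which completes the proof.
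\end{proof}

\noindent\textbf{Example 1.} The structure $\varGamma^{(1)}=\{1235,1367,1247\}$ has type $\varGamma_4$. Construction (\ref{eq:Qp}) gives
\begin{align*}
Q_1&=-\theta(\sigma)+(u_1-v_1)^2,&Q_5&=-\theta(x_1)-u_1^2-(u_1-v_1)^2,\\
Q_3&=\theta(x_1+x_2)+u_1^2,&Q_6&=-\theta(x_2)-v_2^2,\\
Q_7&=\theta(x_2+x_3)+v_2^2,&Q_4&=-\theta(x_3)-(u_3+v_3)^2,\\
Q_2&=\theta(x_1+x_3)+(u_3+v_3)^2.
\end{align*}
These forms sum to zero. So four classical digits are shared with three qudits for each of the participants $1,2,3,7$, and two qudits for each of $4,5,6$.

\section{Optimal information rates}

\subsection{The exact values}

\begin{theorem}\label{main}
Let $\varGamma$ be a quantum access structure with three hyperedges, or more generally any member of (F1)--(F4). With $\mu(\varGamma)$ as in Definition~\ref{fam},
\[
\rho^*_{QQ}(\varGamma)=\frac1{\mu(\varGamma)},\qquad
\rho^*_{CQ}(\varGamma)=\begin{cases}1,&\text{if }\varGamma\text{ is thin},\\[2pt]2/\mu(\varGamma),&\text{otherwise.}\end{cases}
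\]
Both rates are attained by perfect schemes.
\end{theorem}
\begin{proof}
Theorem~\ref{lower} shows that no scheme has a higher rate. By Theorem~\ref{lift}, an $\varepsilon$-representation gives rate $L/\max_pn_p$ for $\varepsilon=1$, and rate $2L/\max_pn_p$ for $\varepsilon=0$. The required representations are supplied by Lemma~\ref{two} for a classical secret on a thin structure, and by Theorem~\ref{upper} in all other cases.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Optimal rates for three hyperedges. On every thin structure, $\rho^*_{CQ}=1$.}
\label{tab:main}
\small
\begin{tabular}{lccc}
\toprule
Type&$\rho_C^*$ \cite{MP,Li24,Src}&$\rho^*_{CQ}$, not thin&$\rho^*_{QQ}$\\
\midrule
$\varGamma_1$&$1$&$2(z+r)/(z+2r)$&$(z+r)/(z+2r)$\\
$\varGamma_2$&$1$&$2/(1+\tau)$&$1/(1+\tau)$\\
$\varGamma_5,\varGamma_6$&$1$&$2$&$1$\\
$\varGamma_7$, exceptional&$2/3$&(always thin)&$3/5$\\
$\varGamma_7$, not exceptional&$2/3$&$4/3$&$2/3$\\
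$\varGamma_3,\varGamma_4,\varGamma_8,\dots,\varGamma_{12}$&$2/3$&$4/3$&$2/3$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with earlier schemes}

On every non-ideal hypercycle, Theorem~\ref{main} improves the rate $2/3$ of \cite{Src} by a factor of $3/2$ or $2$. The next result shows that entanglement is necessary for any such improvement.

\begin{theorem}
Let $\varGamma$ have one of the types $\varGamma_3,\varGamma_4,\varGamma_7,\dots,\varGamma_{12}$. A perfect scheme for a classical secret whose states are all fully separable has rate at most $2/3$.
\end{theorem}
\begin{proof}
Number the hyperedges so that $A_{13},A_{23},B_1$ are nonempty. As in the proof of Theorem~\ref{lower}, inequality (\ref{eq:six}) holds for a pair $Y=\{p,p'\}$. The state is separable between $Y$ and $C_3R$, so $S(Y|C_3R)\ge0$. Hence $S(Y)\ge I(Y:C_3R)\ge6$, and some share has entropy at least $3$.
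\end{proof}

Thus the optimality of the idealized rate asserted in \cite[Section 5.1]{Src} is valid for unentangled shares sent once each, but not for general quantum shares. The single-particle schemes remain simpler to implement. As in the definition of the idealized rate, we have not counted decoy particles or channel noise.

\begin{remark}
With classical shares, the rate of a hypercycle depends only on its type and takes two values. With quantum shares, it also depends on the sizes of the regions. For example, a sunflower with $k$ singleton regions $B_j$ has
\[
\rho^*_{QQ}=\frac{z+k-1}{z+2k-2},
\]
although it is classically ideal. For $z=1$ this equals $k/(2k-1)$, which is also the classical rate of the structure with a king and $k+1$ pawns \cite{MB}. For $z=1$ and $k=2$, the two blocks in Case (F1) correspond to the one-time pad and superdense coding schemes used by Sun \cite{Sun}.
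\end{remark}

\section{Conclusion}

We have determined the optimal rates of perfect quantum secret sharing on all quantum access structures with three hyperedges, for both kinds of secret. The same arguments settle sunflowers and structures of maximum degree two, with any number of hyperedges. The bounds hold for arbitrary schemes, and they are attained by CSS-type schemes built from local quadratic forms. Theorem~\ref{lift} applies to every access structure, but we have not determined the rates of structures with four or more hyperedges outside (F1) and (F4).

\section{Appendix}

Table~\ref{tab:seven} applies Theorem~\ref{main} to some of the structures with seven participants listed in \cite[Table 2]{Src}, with the numbering used there.

\begin{table}[htbp]
\centering
\caption{Optimal rates of some hypercycles with seven participants.}
\label{tab:seven}
\begin{tabular}{clcccc}
\toprule
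No.&Hyperedges&Type&$\rho^*_C$&$\rho^*_{CQ}$&$\rho^*_{QQ}$\\
\midrule
3&$123,\ 145,\ 167$&$\varGamma_1$&$1$&$1$&$1$\\
7&$12345,\ 12346,\ 12347$&$\varGamma_1$&$1$&$3/2$&$3/4$\\
16&$12345,\ 12346,\ 127$&$\varGamma_2$&$1$&$3/2$&$3/4$\\
22&$12345,\ 1236,\ 1247$&$\varGamma_3$&$2/3$&$4/3$&$2/3$\\
23&$1235,\ 1367,\ 1247$&$\varGamma_4$&$2/3$&$4/3$&$2/3$\\
24&$12345,\ 34567,\ 1267$&$\varGamma_5$&$1$&$2$&$1$\\
43&$123456,\ 17,\ 67$&$\varGamma_7$&$2/3$&$1$&$3/5$\\
57&$1234,\ 1267,\ 456$&$\varGamma_9$&$2/3$&$1$&$2/3$\\
74&$12345,\ 1456,\ 1267$&$\varGamma_{11}$&$2/3$&$4/3$&$2/3$\\
78&$12345,\ 12346,\ 23457$&$\varGamma_{12}$&$2/3$&$4/3$&$2/3$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
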